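\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CDI}{\mathbb{C}_{DI}}
\newcommand{\Gf}{\mathsf{G}_{\text{fast}}}
\newcommand{\Gs}{\mathsf{G}_{\text{slow}}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\fa}{\mathbf{a}}
\newcommand{\fb}{\mathbf{b}}
\newcommand{\fg}{\mathbf{g}}
\newcommand{\fu}{\mathbf{u}}
\newcommand{\fw}{\mathbf{w}}
\newcommand{\fx}{\mathbf{x}}
\newcommand{\fy}{\mathbf{y}}
\newcommand{\fz}{\mathbf{z}}
\newcommand{\fG}{\mathbf{G}}
\newcommand{\fN}{\mathbf{N}}
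\newcommand{\fY}{\mathbf{Y}}
\newcommand{\fZ}{\mathbf{Z}}

\begin{document}
\title{Deterministic Identification Over Fading Channels:\\
A Short Proof by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deterministic identification (DI) is considered for Gaussian channels with fast
and slow fading and channel side information at the decoder. Salariseddigh,
Pereg, Boche, and Deppe proved that the optimal code size has the form
$2^{n\log(n)R}$, with a capacity between $\frac14$ and $1$. A short,
self-contained proof of their result is given. The codewords are scaled integer
vectors, selected by a greedy step and a pigeonhole step. One application of
Chebyshev's inequality bounds both types of error, for both fading models.
Integers with one digit give the lower bound $\frac14$, and integers with $k$
digits give $\frac{k}{2k+2}$. Thus the same proof yields the exact capacity
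$\frac12$, without the nested spherical codes or the lattice theory through
which this value was recently obtained for the Gaussian channel.
\end{abstract}

\begin{IEEEkeywords}
Identification, deterministic codes, fading channels, channel side information,
multilevel codes, pigeonhole principle.
\end{IEEEkeywords}

\section{Introduction}
A wireless signal reaches its receiver attenuated by a random gain and corrupted
by noise. The fading is called fast when the gain changes from symbol to symbol,
and slow when it stays fixed for a whole block \cite{TV05}. Often the receiver
can measure the gain, and is then said to have channel side information (CSI).

In the identification problem of Ahlswede and Dueck \cite{AD89}, the receiver
does not reconstruct the message. It chooses a message, unknown to the sender,
and only tests whether this is the one that was sent. With a randomized encoder,
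the number of messages can be doubly exponential in the block length $n$. With a
deterministic encoder, it is only exponential for a discrete memoryless channel
\cite{AD89,SPBD-power}.

Salariseddigh, Pereg, Boche, and Deppe \cite{SPBD} found that Gaussian fading
channels lie between these two cases. The number of messages for deterministic
identification (DI) grows as $2^{n\log(n)R}$, and the capacity in this scale is
between $\frac14$ and $1$. The upper bound was later reduced to $\frac12$
\cite{VDB}. For the channel without fading, the lower bound was raised to
$\frac38$ \cite{Galaxy} and then to $\frac12$ \cite{CDBW-Gauss,HB}.

In this paper, we give an elementary proof of the fast and slow fading theorems
of \cite{SPBD}, in the sharp form where both bounds equal $\frac12$. The
contribution is the proof: the value $\frac12$ can also be deduced from
\cite{VDB,CDBW-Gauss,CDBW-Bern}. None of these results is used below.

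The geometry behind the proof is the identity
\begin{align}
\label{Eq.Sphere}
\ip{\fa-\fb}{\fa}=\tfrac12\norm{\fa-\fb}^2
\qquad\text{whenever }\norm{\fa}=\norm{\fb}.
\end{align}
Two vectors of the same length $r$ at distance $d$ therefore differ by $d^2/2r$
in the direction of either one, whereas the noise in a fixed direction is of
order $1$. For $r\sim\sqrt n$, a correlation test resolves distances
$d\gg n^{1/4}$, which gives the rate $\frac14$. If two codewords have the same
leading digits, these digits can be dropped before applying (\ref{Eq.Sphere}).
This reduces $r$, so smaller distances are resolved. The required equalities of
lengths need no geometric construction. A squared length of an integer vector
takes only polynomially many values here, so we simply keep the most frequent
ones.

\section{Definitions and Related Work}
\subsection{Notation}
Vectors in $\mathbb{R}^n$ are set in boldface. We write $\ip{\fx}{\fy}$ for the
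inner product, $\norm{\fx}$ for the Euclidean norm, and $\fx\circ\fy$ for the
entrywise product. Logarithms are to base $2$, and $\cl(\G)$ is the closure of
$\G$.

\subsection{Fast Fading Channel}
The channel $\Gf$ maps an input $\fx\in\mathbb{R}^n$ to
\begin{align}
\fY=\fG\circ\fx+\fZ .
\end{align}
The noise $\fZ$ is i.i.d.\ $\mathcal{N}(0,\sigma_Z^2)$ with $\sigma_Z>0$. The
gains $G_1,\dots,G_n$ are independent of $\fZ$, and are i.i.d.\ copies of a
random variable $G$ with values in $\G\subseteq\mathbb{R}$ and $\E G^2<\infty$.
(In \cite{SPBD}, $G$ is also required to be bounded and to have a density.) For
a fixed gain vector $\fg$, let
\begin{align}
W_{\fg}(\D|\fx)=\Pr(\fg\circ\fx+\fZ\in\D).
\end{align}

\subsection{Coding with Fast Fading}
\begin{definition}
\label{Def.Code}
Fix a power $A>0$. An $(M,n,\lambda_1,\lambda_2)$ DI code with CSI at the
decoder has codewords $\fu_1,\dots,\fu_M\in\mathbb{R}^n$ with
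$\norm{\fu_i}^2\le nA$, and decoding regions $\D_{j,\fg}\subseteq\mathbb{R}^n$,
such that for all $i\ne j$,
\begin{align}
P_{e,1}(j)&=\E\left[1-W_{\fG}(\D_{j,\fG}|\fu_j)\right]\le\lambda_1 ,
\label{Eq.Pe1}\\
P_{e,2}(i,j)&=\E\left[W_{\fG}(\D_{j,\fG}|\fu_i)\right]\le\lambda_2 .
\label{Eq.Pe2}
\end{align}
These are the type I and type II error probabilities. Given a scale $L(n,R)$, a
rate $R>0$ is achievable if, for all $\lambda_1,\lambda_2>0$ and all large $n$,
such a code exists with $M\ge L(n,R)$. The capacity $\CDI(\Gf,L)$ is the
supremum of the achievable rates, or zero if there are none.
\end{definition}

\subsection{Related Work}
The theorem that we reprove is the following. Its counterpart for slow fading is
treated in Section~\ref{Sec.Slow}.
\begin{theorem}[see \cite{SPBD}]
\label{Th.Old}
If $0\notin\cl(\G)$, then $\frac14\le\CDI(\Gf,L)\le1$ for
$L(n,R)=2^{n\log(n)R}$. The capacity is infinite for $L(n,R)=2^{nR}$ and zero
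for $L(n,R)=2^{2^{nR}}$.
\end{theorem}
The proof in \cite{SPBD} combines a sphere packing with a distance decoder,
whose analysis must control both the noise energy and a cross term. Its converse
truncates the gains and the output before comparing densities. Both parts are
then carried out again for slow fading. Vorobyev, Deppe, and Boche \cite{VDB}
obtained the rate $\frac14$ with efficient codes and for more general gains.
They also proved the upper bound $\frac12$, noting that Huffmann had found it
independently for the channel without fading.

The closest work concerns the channel without fading. Hierarchical codebooks
with one projection test per level were introduced by Boche, Deppe, Mahmoodi,
and Omidi \cite{Galaxy}. Colomer, Deppe, Boche, and Winter
\cite[Sec.~II-B]{CDBW-Gauss} gave the shortest earlier proof of the rate
$\frac14$ that we know. It applies a single projection test to a spherical code,
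whose size is quoted from the packing literature. To reach $\frac12$, they nest
spherical codes, place each layer in the orthogonal complement of the preceding
ones, and estimate how far the inner layers can shift each projection. With an
additional expurgation, this construction meets a peak constraint and extends to
many other channels \cite{CDBW-Bern}. Huffmann and Boche \cite{HB} treat general
additive Gaussian channels by means of results from lattice theory. We have seen
only a summary of \cite{HB}, and do not compare with the details of its proof.

We take the idea of one linear test per level from \cite{Galaxy,CDBW-Gauss}. What
changes is the codebook. Two counting steps replace the spherical code bound, and
(\ref{Eq.Sphere}) replaces the orthogonal complements and the estimate between
layers. The peak constraint holds automatically. The counting devices are
classical: the greedy selection is Gilbert's \cite{Gilbert}, the use of a code at
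each digit is as in Leech and Sloane \cite{LS}, and the passage to the most
populated sphere is Behrend's \cite{Behrend}. Our converse is the usual distance
and volume argument \cite{SPBD,VDB}, written without truncation.

\section{Main Results -- Channels with Fast Fading}
\label{Sec.Fast}
The following statement contains Theorem~\ref{Th.Old}.
\begin{theorem}
\label{Th.Fast}
If $0\notin\cl(\G)$, then
\begin{align}
\CDI(\Gf,L)=
\begin{cases}
\infty & \text{for } L(n,R)=2^{nR},\\
\frac12 & \text{for } L(n,R)=2^{n\log(n)R},\\
0 & \text{for } L(n,R)=2^{2^{nR}}.
\end{cases}
\label{Eq.Main}
\end{align}
\end{theorem}
Only the middle line needs proof. It implies the other two because, for every
$R>0$ and all large $n$, we have $2^{nR}\le 2^{n\log(n)/8}$ and
$2^{2^{nR}}\ge 2^{n\log(n)}$.

\subsection{Lower Bound (Achievability Proof)}
\label{Subsec.Direct}
Fix an integer $k\ge1$ and a number $0<\beta<\frac{1}{2k+2}$. The codewords will
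be built from $k$-digit integers in base $q=\lceil n^{\beta}\rceil$.

\subsubsection*{Codebook construction}
Let $\cP$ be a maximal subset of $\{0,\dots,q-1\}^n$ whose pairwise distances
exceed $2\sqrt n$. A vector $\fz\in\mathbb{Z}^n$ with $\norm{\fz}\le2\sqrt n$
has $\sum_t|z_t|\le 2n$, by the Cauchy--Schwarz inequality. Hence the number of
such vectors is at most
\begin{align}
\sum_{\fz\in\mathbb{Z}^n}2^{\,2n-\sum_t|z_t|}=4^n\cdot3^n=12^n .
\end{align}
By maximality, each of the $q^n$ grid points is within $2\sqrt n$ of a point of
$\cP$. Thus $|\cP|\ge(q/12)^n$.

Now use the elements of $\cP$ as digits. For $\fa_1,\dots,\fa_k\in\cP$, put
\begin{align}
\fx^{(\ell)}=\fa_1+q\,\fa_2+\dots+q^{\ell-1}\fa_\ell\ \in\{0,\dots,q^\ell-1\}^n ,
\qquad \fx=\fx^{(k)},\qquad \fx^{(0)}=\mathbf{0}.
\end{align}
This gives $|\cP|^k$ distinct vectors $\fx$. Label each of them by the list
$\big(\lVert\fx^{(1)}\rVert^2,\dots,\lVert\fx^{(k)}\rVert^2\big)$, which consists
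of $k$ nonnegative integers smaller than $nq^{2k}$. Let $\fx_1,\dots,\fx_M$ be
the vectors that carry the most frequent label. Then
\begin{align}
\label{Eq.Size}
M\ge\frac{(q/12)^{kn}}{(nq^{2k})^k},
\qquad\text{so}\qquad
\log M\ge k\beta\, n\log n-O(n).
\end{align}

\subsubsection*{Encoding}
Message $i$ is sent as $\fu_i=\sqrt{A}\,q^{-k}\fx_i$. All entries lie in
$[0,\sqrt A\,]$, so the power constraint holds.

\subsubsection*{Decoding}
Define test vectors, each of norm at most $1$, and a threshold by
\begin{align}
\fw_{j,\ell}=\frac{\fx_j^{(\ell)}}{q^{\ell}\sqrt n},
\qquad
\tau=\frac{\sqrt{nA}}{4q^{k+1}} .
\end{align}
The decoder computes $\hat y_t=y_t/g_t$ for each $t$ and uses the region
\begin{align}
\D_{j,\fg}=\left\{\fy\,:\ \ip{\fu_j-\hat{\fy}}{\fw_{j,\ell}}<\tau
\ \text{ for }\ell=1,\dots,k\right\}.
\end{align}

\subsubsection*{Error Analysis}
Let $i\ne j$, and let $\ell$ be the highest position at which the digits of
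$\fx_i$ and $\fx_j$ differ. The higher digits cancel, so
\begin{align}
\fx_j-\fx_i=\fx_j^{(\ell)}-\fx_i^{(\ell)}
=q^{\ell-1}(\fa_{j,\ell}-\fa_{i,\ell})
+\big(\fx_j^{(\ell-1)}-\fx_i^{(\ell-1)}\big).
\end{align}
On the right, the first term has norm greater than $2q^{\ell-1}\sqrt n$, and the
second has norm at most $q^{\ell-1}\sqrt n$. Hence
$\norm{\fx_j-\fx_i}\ge q^{\ell-1}\sqrt n$. The vectors $\fx_j^{(\ell)}$ and
$\fx_i^{(\ell)}$ have the same norm, because the labels agree. By
(\ref{Eq.Sphere}),
\begin{align}
\label{Eq.Gap}
\ip{\fu_j-\fu_i}{\fw_{j,\ell}}
=\frac{\sqrt A}{q^{k+\ell}\sqrt n}\cdot\frac{\norm{\fx_j-\fx_i}^2}{2}
\ge\frac{\sqrt{nA}}{2q^{k+2-\ell}}\ge2\tau .
\end{align}

Let $\gamma=\inf_{g\in\G}|g|>0$, and fix any $\fg\in\G^n$. The decoder sees
$\hat{\fY}=\fu+\fN$, where $\fu$ is the codeword sent and $N_t=Z_t/g_t$. The
$N_t$ are independent, with mean zero and variance at most
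$v=\sigma_Z^2/\gamma^2$. Thus each $\ip{\fN}{\fw_{j,\ell}}$ has mean zero and
variance at most $v$.

Suppose that $|\ip{\fN}{\fw_{j,\ell}}|<\tau$ for all $\ell$. Then the test for
$j$ accepts if $\fu_j$ was sent, and by (\ref{Eq.Gap}) it rejects if any other
codeword was sent. By Chebyshev's inequality and the union bound, either type of
error therefore has probability at most
\begin{align}
\label{Eq.Error}
\frac{kv}{\tau^2}=\frac{16kv}{A}\cdot\frac{q^{2k+2}}{n}\longrightarrow0
\qquad (n\to\infty),
\end{align}
since $(2k+2)\beta<1$. This bound does not depend on $\fg$, so it also holds for
the averages (\ref{Eq.Pe1}) and (\ref{Eq.Pe2}). By (\ref{Eq.Size}), every rate
below $k\beta$ is achievable. Letting $\beta\to\frac1{2k+2}$ gives
$\CDI(\Gf,L)\ge\frac{k}{2k+2}$, which tends to $\frac12$ as $k\to\infty$. \qed

\begin{remark}
Theorem~\ref{Th.Old} needs only $k=1$, where the digits disappear. The codebook
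is then a scaled copy of the points of $\cP$ with the most frequent norm, and
(\ref{Eq.Gap}) is immediate from (\ref{Eq.Sphere}). The decoder computes one
correlation, as in \cite[Sec.~II-B]{CDBW-Gauss}.
\end{remark}

\subsection{Upper Bound (Converse Proof)}
\label{Subsec.Converse}
\begin{lemma}
\label{Lem.TV}
For all $\fg,\fu,\fu'\in\mathbb{R}^n$ and every measurable set $\D$,
\begin{align}
W_{\fg}(\D|\fu)-W_{\fg}(\D|\fu')\le\norm{\fg\circ(\fu-\fu')}/\sigma_Z .
\end{align}
\end{lemma}
\begin{proof}
Let $\Delta=\norm{\fg\circ(\fu-\fu')}$. We may assume $\Delta>0$. The left-hand
side is largest when $\D$ is the set where the first density exceeds the second,
namely the half-space of points closer to $\fg\circ\fu$ than to $\fg\circ\fu'$.
Its value is then $\Pr(Z_1<\Delta/2)-\Pr(Z_1<-\Delta/2)$. This is at most
$\Delta/\sigma_Z$, as the density of $Z_1$ is below $1/\sigma_Z$.
\end{proof}

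Consider an $(M,n,\lambda_1,\lambda_2)$ code with $\lambda_1+\lambda_2<1$, and
let $\Gamma=\sqrt{\E G^2}$. Apply Lemma~\ref{Lem.TV} to $\D_{j,\fg}$ and average
over the gains. By Jensen's inequality, for $i\ne j$,
\begin{align}
\label{Eq.Distance}
1-\lambda_1-\lambda_2
\le\frac{\E\norm{\fG\circ(\fu_j-\fu_i)}}{\sigma_Z}
\le\frac{\Gamma}{\sigma_Z}\norm{\fu_j-\fu_i}.
\end{align}
So the codewords are at least $d=(1-\lambda_1-\lambda_2)\sigma_Z/\Gamma$ apart,
where $d$ does not depend on $n$. The open balls of radius $d/2$ around them are
disjoint and lie in a ball of radius $\sqrt{nA}+d/2$. Comparing volumes,
\begin{align}
\label{Eq.Volume}
\log M\le n\log\left(1+\frac{2\sqrt{nA}}{d}\right)=\frac12\,n\log n+O(n).
\end{align}
No rate above $\frac12$ is achievable, and Theorem~\ref{Th.Fast} is proved. \qed

\begin{remark}
\label{Rem.General}
The error analysis used only that $\hat{\fY}-\fu$ has independent entries of
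mean zero and bounded variance. Since $0\le u_t\le\sqrt A$, this can be arranged
when $0\in\cl(\G)$ as well, now with the gains treated as random. If
$0<\E G^2<\infty$, take $\hat Y_t=\operatorname{sgn}(G_t)Y_t/\E|G|$. It has mean
$u_t$ and second moment at most $(A\,\E G^2+\sigma_Z^2)/(\E|G|)^2$. If also
$\E G^4<\infty$, CSI is unnecessary: send $(\sqrt A\,u_t)^{1/2}$ in place of
$u_t$, and take $\hat Y_t=(Y_t^2-\sigma_Z^2)/(\sqrt A\,\E G^2)$. It has mean
$u_t$, and its variance is bounded because $\E Y_t^4$ is. The converse applies
unchanged, so (\ref{Eq.Main}) holds in both cases. This covers Rayleigh fading,
for example.
\end{remark}

\section{The Gaussian Channel with Slow Fading}
\label{Sec.Slow}
In the channel $\Gs$, one gain $g$ from a nonempty set $\G\subseteq\mathbb{R}$
applies to the whole block, so that $\fY=g\fx+\fZ$. The set $\G$ may be
unbounded.

\subsection{Coding with Slow Fading}
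Following \cite{SPBD}, a code must be reliable for every possible gain. Codes and
the capacity $\CDI(\Gs,L)$ are as in Definition~\ref{Def.Code}, except that the
expectations in (\ref{Eq.Pe1}) and (\ref{Eq.Pe2}) are replaced by suprema over
the constant vectors $\fg=(g,\dots,g)$, $g\in\G$.

\subsection{Main Result -- Slow Fading}
The next theorem contains the slow fading theorem of \cite{SPBD}, which has the
bounds $\frac14$ and $1$ in place of $\frac12$.
\begin{theorem}
\label{Th.Slow}
If $0\notin\cl(\G)$, then $\CDI(\Gs,L)$ is given by the right-hand side of
(\ref{Eq.Main}). If $0\in\cl(\G)$, then $\CDI(\Gs,L)=0$ in all three scales.
\end{theorem}
The few lines needed to deduce this from Section~\ref{Sec.Fast} are in the
Appendix.

\section{Conclusion}
We have reproved the DI capacity theorems of \cite{SPBD} for fast and slow
fading, with the exact constant $\frac12$. The lower bound rests on a greedy
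selection, the pigeonhole principle, identity (\ref{Eq.Sphere}), and Chebyshev's
inequality. It uses only the first two moments of the noise, and the gains enter
only through a bound on its variance. Like the packing argument of \cite{SPBD},
the proof shows that good codes exist, but it does not provide an efficient
encoder.

\appendix[Proof of Theorem~\ref{Th.Slow}]
Suppose that $0\notin\cl(\G)$. The bound (\ref{Eq.Error}) holds for every
$\fg\in\G^n$, and in particular for the constant vectors. So the code of
Section~\ref{Subsec.Direct} achieves the same rates on $\Gs$.

For the converse, let $\G$ be arbitrary and $\lambda_1+\lambda_2<1$. For any two
distinct messages $i,j$, Lemma~\ref{Lem.TV} gives
\begin{align}
1-\lambda_1-\lambda_2\le\frac{|g|}{\sigma_Z}\norm{\fu_j-\fu_i}
\qquad\text{for every } g\in\G .
\end{align}
If $0\notin\cl(\G)$, fix one $g\in\G$. This is then (\ref{Eq.Distance}) with
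$\Gamma=|g|$, and (\ref{Eq.Volume}) follows. The other two scales follow as for
Theorem~\ref{Th.Fast}. If $0\in\cl(\G)$, the right-hand side can be made
arbitrarily small, which is a contradiction. In that case a code has at most one
message, and the capacity is zero. \qed

\end{document}
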